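# Detecting the diffusion component of a Markov process at a fixed sampling frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonparametric tests that separate pure jump models from models with a Brownian component usually rely on ever finer sampling. We show that, for time-homogeneous Markov processes, this is not needed. For a uniformly elliptic jump diffusion on $\mathbb R^d$ with bounded characteristics, the transition kernel at one arbitrary lag determines the Brownian covariance at every state, with a logarithmic stability bound. The jumps may have any activity $r<2$ and depend on the state in any measurable way. The competing model may be degenerate or of pure jump type. The result holds although the jumps themselves are not identified. For periodic coefficients we construct a uniformly consistent test from $n$ observations at a fixed lag. The smallest detectable Brownian variance is $(\log n)^{1-2/r}$, up to a power of $\log\log n$.

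## 1. Introduction

A large number of small jumps can look very much like a Brownian motion, and many price models dispense with Brownian motion altogether. Whether data support this choice has been studied by Aït-Sahalia and Jacod (2010), Jing, Kong and Liu (2012) and Kong, Liu and Jing (2015). Their tests use truncated power variations, counts of small increments and characteristic functions, respectively. All three let the sampling interval tend to zero, so that the continuous martingale eventually dominates a typical increment.

This leaves a basic question: *can the two kinds of model be told apart when the sampling interval does not shrink?* It matters for several reasons.

- Microstructure noise limits the usable frequency. Jing, Kong and Liu (2012), for example, thin their data to one observation every ten seconds. More data then means a longer record at the same frequency.
- At a fixed frequency, different continuous-time models can generate exactly the same data. This is the aliasing problem; see Speakman (1967), Phillips (1973) and Hansen and Sargent (1983). If a Brownian component could be aliased by jumps, no record would be long enough.
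- The standard ways around aliasing require reversibility or an explicit characteristic function. General state-dependent jumps destroy both, even in dimension one.

To be precise, let $Y$ be a time-homogeneous Markov process on $\mathbb R^d$ with Borel transition semigroup $P=(P_t)$. From every starting point, let $Y$ be an Itô semimartingale with drift $b(Y_t)$, Brownian covariance $c(Y_t)$ and jump compensator $F(Y_{t-},dz)\,dt$. The associated operator is

$$
Lf(x)=\tfrac12\operatorname{tr}\big(c(x)\nabla^2f(x)\big)+b(x)\cdot\nabla f(x)+\int\big[f(x+z)-f(x)-z\cdot\nabla f(x)1_{\{|z|\le1\}}\big]F(x,dz).
$$

We call $P$ a *model* and write $c_P$ for its covariance. We observe $Y_0,Y_\Delta,\dots,Y_{n\Delta}$ with $\Delta>0$ fixed, and wish to test

$$
H_0:\ c\text{ is positive definite}\qquad\text{against}\qquad H_1:\ c\equiv0. \tag{1.1}
$$

Both $b$ and $F$ are unknown under each hypothesis.

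In this paper we prove that the Brownian component cannot be aliased. If two models with bounded characteristics share the kernel $P_\Delta$, and one of them is uniformly elliptic, then they have the same function $c$. We assume that $c$ is Hölder continuous and that the jump activity is below two. We do not assume reversibility, ergodicity, a compact state space or a parametric form for the jumps, and $\Delta$ need not be small. The proof is quantitative. For periodic coefficients it yields a test of (1.1) whose detection rate is minimax up to a power of $\log\log n$. To our knowledge, identification was previously unknown for general state-dependent jumps, even when $d=1$.

Section 2 gives examples and defines the test. Section 3 states the results, and Section 4 compares them with earlier work. Section 5 discusses microstructure noise. The proofs are collected in the Appendix.

Throughout, $\|\cdot\|$ denotes the supremum norm of a function or the operator norm of a matrix or operator. Thus $\|P_\Delta-Q_\Delta\|$ is the supremum over $x$ of the total variation norm of $P_\Delta(x,\cdot)-Q_\Delta(x,\cdot)$. Periodic means $\mathbb Z^d$-periodic.

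## 2. Test statistics

### 2.1. Three simple examples

The examples show what can be lost at a fixed frequency.

*(1) The jumps can be aliased.* Let $d=1$ and $e(x)=(\cos x,\sin x)^\top$. Choose a smooth $\nu:\mathbb R\to\mathbb R^2$, supported in $(0,2\pi)$, with $\int\nu=0$ and $\int\nu e^\top=I$. Let $J$ be the rotation by a right angle. For $j=0,1$, consider a standard Brownian motion that also jumps from $x$ to $y\in(0,2\pi)$ with intensity

$$
\Lambda+e(x)^\top\big(2\pi j\Delta^{-1}J\nu(y)-\tfrac12\nu''(y)\big),
$$

where $\Lambda$ is large enough to make this positive. The generators differ by the bounded operator $Vf=2\pi\Delta^{-1}e^\top J\int\nu f$. Direct calculation gives $L_0V=VL_0=-2\pi\Lambda V$ and $e^{\Delta V}=I$. Hence the two models have the same kernel at time $\Delta$.

*(2) With unbounded drift, the covariance can be aliased.* This is the linear aliasing studied by Phillips (1973) and Hansen and Sargent (1983). Take a real $2\times2$ matrix $J'$ close to $J$ with $J'^2=-I$. Put $M=-I+2\pi\Delta^{-1}J'$ and $c=-(M+M^\top)$. The process $dY=MY\,dt+c^{1/2}dW$ has kernel $\mathcal N(e^{-\Delta}x,(1-e^{-2\Delta})I)$ at time $\Delta$. The kernel does not depend on $J'$, while $c$ does.

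*(3) Without the Markov property, even the presence of Brownian motion is lost.* At the start of each period, draw $\xi$ from $\mathcal N(0,\Delta)$ conditioned on $[-1,1]$, and move with velocity $\xi/\Delta$. Let an independent exponential clock ring during the period with probability $\mathbb P(|\mathcal N(0,\Delta)|>1)$. If it rings, jump to the period's starting point plus a draw from $\mathcal N(0,\Delta)$ conditioned on the complement of $[-1,1]$, and stay there until the period ends. This process has finite variation, bounded drift and bounded jump intensity. On the sampling grid it has exactly the law of Brownian motion.

By the first example, we cannot find $c$ by recovering the generator. Informally, we proceed as follows. Write $P_\Delta=P_h^N$ with $h=\Delta/N$. For large $N$, the operator $P_h$ is close to a Gaussian kernel, so it damps oscillations of wavelength $\sqrt h$ by a factor determined by $c$. Two different covariances would force the same operator $P_\Delta$ to damp some function at two different exponential rates.

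The difficulty is that the Gaussian approximation has polynomial accuracy in $N$, whereas the quantities to be compared are exponentially small. We resolve this by filtering with rational functions of the exact operator $P_h$.

### 2.2. Test statistics

For the test we take periodic coefficients and reduce the observations modulo $\mathbb Z^d$. Divide the torus into cubes of side $1/\ell_n$, where $\ell_n=\lceil n^\varpi\rceil$ and $\varpi>0$. For cubes $\Gamma,\Gamma'$, count the transitions:

$$
U_n(\Gamma,\Gamma')=\sum_{i=0}^{n-1}1\{Y_{i\Delta}\in\Gamma,\ Y_{(i+1)\Delta}\in\Gamma'\},\qquad U_n(\Gamma)=\sum_{\Gamma'}U_n(\Gamma,\Gamma').
$$

For $x\in\Gamma$, let $\widehat P_n(x,\cdot)$ put mass $U_n(\Gamma,\Gamma')/U_n(\Gamma)$ at the center of $\Gamma'$.

Let $\mathcal L$ be the set of real periodic functions that are bounded by one and have Lipschitz constant at most one. For two kernels put

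$$
w(S,S')=\sup_{f\in\mathcal L}\|Sf-S'f\|.
$$

With the class $\mathcal D(\rho_n)$ of jump diffusions defined below, set

$$
V_n=\inf_{P\in\mathcal D(\rho_n)}w(\widehat P_n,P_\Delta)
$$

if $U_n(\Gamma)\ge\sqrt n$ for every $\Gamma$, and $V_n=\infty$ otherwise. For a constant $\gamma>0$, we reject $H_0$ when

$$
V_n>n^{-\gamma}. \tag{2.1}
$$

## 3. Main results

### 3.1. Model assumptions

Fix $d\ge1$, $\Delta>0$, $r\in[1,2)$, $\alpha\in(0,1]$ and $K\ge2$. Unless stated otherwise, constants depend only on these five numbers.

**Assumption 1.** The drift $b$ and the kernel $F$ are Borel, and $|b(x)|+\int(|z|^r\wedge1)F(x,dz)\le K$ for all $x$.

**Assumption 2.** We have $c=\rho a$ with $\rho\in(0,1]$, $0\le a(x)\le KI$ and $\|a(x)-a(y)\|\le K|x-y|^\alpha$.

**Assumption 3.** We have $a(x)\ge K^{-1}I$ for all $x$.

The remaining two assumptions are used only to learn the kernel from data.

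**Assumption 4.** The coefficients are periodic, and $P_t(x+j,E+j)=P_t(x,E)$ for $j\in\mathbb Z^d$.

**Assumption 5.** For $t\le2\Delta$ and $f\in\mathcal L$, we have $|P_tf(x)-P_tf(y)|\le K|x-y|^\alpha$.

Assumption 1 allows asymmetric and singular jump measures, of finite or infinite variation. Assumption 5 holds for Lévy processes and, with a suitable $K$, for stochastic differential equations with Lipschitz coefficients.

Let $\mathcal D(\rho_0)$ consist of the models satisfying Assumptions 1–4 with some $\rho\in[\rho_0,1]$. Let $\mathcal J$ consist of the models with $c\equiv0$ satisfying Assumptions 1, 4 and 5. Models in $\mathcal J$ need not be ergodic or have transition densities.

### 3.2. Identification

**Theorem 1.** *Let $P$ satisfy Assumptions 1–3 and let $Q$ satisfy Assumptions 1–2, both with $\rho=1$.*

1. *If $P_\Delta=Q_\Delta$, then $c_P(x)=c_Q(x)$ for every $x\in\mathbb R^d$.*
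2. *There are constants $C,\gamma_0>0$ such that, with $\varepsilon=\|P_\Delta-Q_\Delta\|$,*

$$
\sup_x\|c_P(x)-c_Q(x)\|\le C\big(\log(3/\varepsilon)\big)^{-\gamma_0}.
$$

No ellipticity is required of $Q$. Taking $c_Q\equiv0$ gives the following.

**Corollary 1.** *A pure jump model satisfying Assumption 1 cannot share its transition kernel, at any positive lag, with a model satisfying Assumptions 1–3.*

**Remark 1.** The examples of Section 2.1 mark the limits of the theorem. Its conclusion cannot be extended to $F$, and neither the Markov property nor, when $d\ge2$, the bound on the drift can be dropped. A logarithmic modulus is also unavoidable: add an independent standard Brownian motion to both Lévy processes in the proof of Theorem 3. We have not optimized $\gamma_0$.

### 3.3. Asymptotic size and power

Write $\mathbb P_P$ for the law of the data under $P$. The next result is uniform in the initial distribution.

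**Theorem 2.** *There are positive constants $\varpi,\gamma,D_1,n_0$ such that, with*

$$
\rho_n=(\log n)^{1-2/r}(\log\log n)^{D_1},
$$

*the test (2.1) satisfies, for $n\ge n_0$,*

$$
\sup_{P\in\mathcal D(\rho_n)}\mathbb P_P(V_n>n^{-\gamma})+\sup_{Q\in\mathcal J}\mathbb P_Q(V_n\le n^{-\gamma})\le\exp(-n^{1/5}).
$$

**Corollary 2.**

1. *There is one sequence of tests, depending only on $d$ and $\Delta$, with the following property. For every $(r,\alpha,K)$ and every model in $\mathcal D(1)\cup\mathcal J$, it almost surely makes only finitely many errors.*
2. *There are an estimator $\widehat c_n$ and constants $C,\gamma_0>0$ such that, for large $n$ and all $P\in\mathcal D(1)$,*

$$
\mathbb P_P\Big(\sup_x\|\widehat c_n(x)-c_P(x)\|>C(\log n)^{-\gamma_0}\Big)\le\exp(-n^{1/5}).
$$

The exponent of $\log n$ in Theorem 2 cannot be improved.

**Theorem 3.** *There is a constant $c_0>0$ such that, with $\rho_n'=c_0(\log n)^{1-2/r}$ and $Y_0=0$, every sequence of tests satisfies*

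$$
\liminf_{n\to\infty}\Big[\sup_{P\in\mathcal D(\rho_n')}\mathbb P_P(\text{reject }H_0)+\sup_{Q\in\mathcal J}\mathbb P_Q(\text{accept }H_0)\Big]\ge1.
$$

**Remark 2.** Theorem 3 uses only Lévy processes. Allowing unknown state-dependent coefficients therefore costs at most a power of $\log\log n$. We have not determined whether this factor can be removed. The test involves an infimum over a nonparametric class and unspecified constants, so we make no claim about its performance in samples of practical size.

## 4. A review of other approaches

Earlier work falls into four groups.

- *Shrinking intervals.* The tests cited in the Introduction need only a finite time span, and they allow observed processes that are not Markov. They require $\Delta\to0$, as Example (3) suggests they must. Our Lemma 1 is a total variation counterpart of the approximation for small increments in Lemma 2 of Jing, Kong and Liu (2012). We apply it to a time step that is never observed.

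- *Explicit characteristic functions.* Neumann and Reiß (2009) treat Lévy processes at low frequency, and Belomestny (2011) treats affine processes. Reiß (2013) studies separation rates for testing the volatility of a Lévy process, including the value zero. We claim no novelty for the lower bound in Theorem 3, whose construction follows Jacod and Reiss (2014).

- *Reversible models.* Hansen and Scheinkman (1995) use self-adjointness to exclude aliasing. Gobet, Hoffmann and Reiß (2004) obtain optimal rates for scalar diffusions. Nickl (2024) proves injectivity and logarithmic stability for isotropic reversible diffusions in any dimension. These arguments rest on the spectral theorem. Our operators need be neither normal nor compact.

- *State-dependent jumps.* Aït-Sahalia (2002) asks whether discrete data can reveal that a scalar process has jumps. His criterion does not concern the presence of a Brownian part alongside them. Koskela, Spanò and Jenkins (2019) study posterior consistency for jump diffusions at a fixed lag, with the diffusion matrix known.

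Three classical ideas enter our proof. Lemma 1 freezes the coefficients at the terminal point, as in Levi's parametrix and in Bass and Perkins (2009). The filters in Lemma 3 are powers of Butterworth's (1930) filters. The last step of Proposition 1 resembles the argument of Davis and Kahan (1970) for spectral subspaces with separated spectra.

## 5. Discussion of microstructure noise

Noise with a known law does not affect identification. Suppose that we observe $Z_i=Y_{i\Delta}+\epsilon_i$, where the $\epsilon_i$ are i.i.d. and independent of $Y$. Suppose also that their characteristic function vanishes on no nonempty open set.

**Corollary 3.** *Let $P,Q$ be as in Theorem 1, with $Q_\Delta(x,\cdot)$ weakly continuous in $x$. Let the initial law under $P$ have full support. If $(Z_0,Z_1)$ has the same law under both models, with the same noise distribution, then $c_P=c_Q$.*

Indeed, dividing characteristic functions shows that the two laws of $(Y_0,Y_\Delta)$ agree. Hence $P_\Delta(x,\cdot)=Q_\Delta(x,\cdot)$ on a dense set of $x$. The kernel $P_\Delta$ is continuous in $x$ by Lemma 4(1) below, so equality holds everywhere and Theorem 1 applies.

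We do not treat noise with an unknown law, or the detection rate under noise.

## Appendix

The constant $C$ may change between occurrences. Put

$$
\theta=\min(1-r/2,\ \alpha/2),\qquad s_t=\sqrt{\rho t},\qquad \kappa_t=t\,s_t^{-r}+t^{\alpha/2}\quad(0<t\le1).
$$

For an integer $N\ge2\Delta$, write $h=\Delta/N$, $s=s_h$ and $\kappa=\kappa_h$. Note that $s\le s^\alpha\le\kappa$.

### A.1. Proof of Theorem 1

We use Proposition 1 below, with its constant $D\ge1$. Since $\rho=1$, we have $\kappa\le CN^{-\theta}$. Thus $m=\lfloor N^{\theta/(2D)}\rfloor$ satisfies (A.6) for all large $N$. Condition (A.7) holds if $\varepsilon\le128^{-N}$. In that case

$$
\sup_x\|c_P(x)-c_Q(x)\|\le6K\log(2N)/m\le CN^{-\theta/(4D)}.
$$

If $\varepsilon=0$, let $N\to\infty$. If $\varepsilon>0$ is small, take $N=\lfloor\log(1/\varepsilon)/\log128\rfloor$. For the remaining $\varepsilon\le2$, enlarge $C$. This proves the theorem. ∎

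The proposition needs three lemmas. Let $g_a$ be the $\mathcal N(0,a)$ density. For a matrix function $a$, put

$$
G_t^af(x)=\int f(x+s_ty)\,g_{a(x)}(y)\,dy.
$$

For matrices $a,\tilde a$ between $K^{-1}I$ and $2KI$, and $j\le2$, differentiation gives

$$
|\nabla^jg_a(y)|\le Ce^{-|y|^2/(8K)},\qquad |g_a(y)-g_{\tilde a}(y)|\le C\|a-\tilde a\|e^{-|y|^2/(8K)}. \tag{A.1}
$$

**Lemma 1.** *Let $P$ satisfy Assumptions 1–3 with $c_P=\rho a$, and let $0<t\le1/2$.*

1. *We have $\|P_t-G_t^a\|\le C\kappa_t$.*
2. *If $Q$ satisfies Assumptions 1–2 with $c_Q=\rho a'$, then $\|Q_tP_t-G_t^{a+a'}\|\le C\kappa_t$.*

*Proof.* Let $L^\circ$ be either generator with its second-order term removed. Suppose that $\|\nabla^jf\|\le\sigma^{-j}$ for $j=0,1,2$, where $\sigma\le1$. For $|z|\le1$, the jump integrand is at most $\min(|z/\sigma|^2,2|z/\sigma|)\le2|z/\sigma|^r$. For $|z|>1$, it is at most $2$. Since $r\ge1$ also controls the drift,

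$$
\|L^\circ f\|\le C\sigma^{-r}. \tag{A.2}
$$

(1) Let $f$ be uniformly continuous with $\|f\|\le1$. For $0<\tau\le1$, set

$$
f_\tau(x)=\int s_\tau^{-d}\,g_{a(y)}\big((y-x)/s_\tau\big)f(y)\,dy.
$$

By (A.1), $\|\nabla^jf_\tau\|\le Cs_\tau^{-j}$ and $\|f_\tau-G_\tau^af\|\le Cs_\tau^\alpha$. In particular, $f_\tau\to f$ uniformly as $\tau\to0$.

For each $y$, the integrand solves the heat equation in $(\tau,x)$ with covariance $c_P(y)$. Hölder continuity of $a$ and (A.2) therefore give

$$
\|(L_P-\partial_\tau)f_\tau\|\le C(\rho s_\tau^{\alpha-2}+s_\tau^{-r})\le C\kappa_\tau/\tau.
$$

Itô's formula yields, for small $\delta>0$,

$$
\|P_tf_\delta-f_{t+\delta}\|\le C\int_\delta^{t+\delta}\kappa_\tau\,\frac{d\tau}{\tau}\le C\kappa_{t+\delta}.
$$

Let $\delta\to0$. Bounded uniformly continuous functions determine the total variation norm, so (1) follows.

(2) Fix $x$ and put $\beta(y)=|y-x|^\alpha\wedge1$. Itô's formula for $1-e^{-|y-x|^2}$, followed by Jensen's inequality, gives

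$$
Q_\tau\beta(x)\le C\tau^{\alpha/2}. \tag{A.3}
$$

For Borel $f$ with $\|f\|\le1$ and $0\le\tau\le t$, set

$$
\tilde f_\tau(y)=\int f(y+s_tz)\,g_{a(x)+(\tau/t)a'(x)}(z)\,dz.
$$

Then $\|\nabla^j\tilde f_\tau\|\le Cs_t^{-j}$, and $\tilde f_\tau$ solves the heat equation with the constant covariance $c_Q(x)$. Hence

$$
|(L_Q-\partial_\tau)\tilde f_\tau|\le C(s_t^{-r}+\beta/t).
$$

Itô's formula and (A.3) show that $|Q_t\tilde f_0(x)-\tilde f_t(x)|\le C\kappa_t$. Here $\tilde f_t(x)=G_t^{a+a'}f(x)$. Finally, $|P_tf-\tilde f_0|\le C(\kappa_t+\beta)$ by (1) and (A.1). Another use of (A.3) finishes the proof. ∎

For the rest of this subsection, $m\ge2$ is an integer and $x\lesssim y$ means $x\le m^Cy$. We assume $\kappa\le m^{-D}$. Only finitely many exponents $C$ will occur, and none depends on $D$. The constant $D$ is chosen at the end, sufficiently large in terms of them.

Operators act on a space $\mathcal B$ of bounded complex Borel functions, with the supremum norm. It consists either of all such functions or, when Assumption 4 holds for both models, of the periodic ones.

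Consider families $\mu=(\mu_x)_{x\in\mathbb R^d}$ of complex measures, periodic in $x$ in the periodic case. Put $|\mu_x|_1=\int(1+|y|)\,|\mu_x|(dy)$ and

$$
[\mu]=\sup_x|\mu_x|_1+\sup_{x\ne x'}\frac{|\mu_x-\mu_{x'}|_1}{|x-x'|^\alpha}.
$$

The families with $[\mu]<\infty$ form a unital Banach algebra under $(\mu\nu)_x=\mu_x*\nu_x$. Define

$$
\operatorname{Op}(\mu)f(x)=\int f(x+sy)\,\mu_x(dy).
$$

We call an operator $S$ *tame with symbol $p$* if, for some such family,

$$
[\mu]\lesssim1,\qquad\|S-\operatorname{Op}(\mu)\|\lesssim\kappa,\qquad p(x,\xi)=\int e^{i\xi\cdot y}\mu_x(dy).
$$

In particular, $\|S\|\lesssim1$. Finally, put

$$
\eta=\frac1{512m},\qquad\Omega=\{z\in\mathbb C:\operatorname{dist}(z,[0,1])\le\eta\}.
$$

**Lemma 2.**

1. *A product of two tame operators is tame, with the product of their symbols.*
2. *If $S$ is tame with symbol $p$, then $\sup|p|\le\|S\|+m^C\kappa$.*
3. *Let $S$ be tame with a symbol satisfying*

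$$
0\le p\le1,\qquad|\nabla_\xi^jp(x,\xi)|\lesssim e^{-|\xi|^2/(4K)}\quad(0\le j\le d+2). \tag{A.4}
$$

*Then the spectrum of $S$ lies in the interior of $\Omega$. If $\Theta$ is holomorphic near $\Omega$, then $\|\Theta(S)\|\lesssim\sup_\Omega|\Theta|$. If also $\sup_\Omega|\Theta|\lesssim1$, then $\Theta(S)$ is tame with symbol $\Theta(p)$.*

*Proof.* (1) We have

$$
\operatorname{Op}(\mu)\operatorname{Op}(\nu)f(x)=\iint f(x+sy+sz)\,\nu_{x+sy}(dz)\,\mu_x(dy).
$$

Replacing $\nu_{x+sy}$ by $\nu_x$ gives

$$
\|\operatorname{Op}(\mu)\operatorname{Op}(\nu)-\operatorname{Op}(\mu\nu)\|\le s^\alpha[\mu][\nu], \tag{A.5}
$$

which proves the claim.

(2) For $\xi\in2\pi s\mathbb Z^d$, the function $f(x)=e^{i\xi\cdot x/s}$ belongs to $\mathcal B$, and $\operatorname{Op}(\mu)f(x)=p(x,\xi)f(x)$. This gives the bound on that lattice. It extends to all $\xi$ because $|\nabla_\xi p|\le[\mu]$ and $s\le\kappa$.

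(3) Let $\operatorname{dist}(\zeta,[0,1])\ge\eta$, and write

$$
\frac1{\zeta-p}=\frac1\zeta+\frac p{\zeta(\zeta-p)}.
$$

The last term and its $\xi$-derivatives up to order $d+2$ are $\lesssim e^{-|\xi|^2/(4K)}$. It is therefore the Fourier transform of a function bounded by $m^C(1+|y|)^{-d-2}$.

Thus $\zeta\delta_0-\mu_x$ has a convolution inverse $\nu_x^\zeta$ with $|\nu_x^\zeta|_1\lesssim1$. The identity

$$
\nu_x^\zeta-\nu_{x'}^\zeta=\nu_x^\zeta*(\mu_x-\mu_{x'})*\nu_{x'}^\zeta
$$

gives $[\nu^\zeta]\lesssim1$.

By (A.5), both $(\zeta-S)\operatorname{Op}(\nu^\zeta)$ and $\operatorname{Op}(\nu^\zeta)(\zeta-S)$ are within $m^C\kappa\le1/2$ of the identity. Hence $\zeta-S$ is invertible, and

$$
\|(\zeta-S)^{-1}-\operatorname{Op}(\nu^\zeta)\|\lesssim\kappa
$$

uniformly in $\zeta$. Multiply by $\Theta(\zeta)/(2\pi i)$ and integrate over $\partial\Omega$, whose length is less than $3$. Cauchy's formula gives the remaining claims. ∎

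We now introduce the filters. For $u\in[1/128,1]$, let $\omega=(z/u)^m$ and

$$
\phi_u(z)=\Big(\frac\omega{1+\omega}\Big)^N,\qquad\psi_u(z)=\Big(\frac1{1+\omega}\Big)^N.
$$

**Lemma 3.** *Suppose that $N\ge2$ and $\lambda:=\log(2N)/m\le1/4$.*

1. *For integers $0\le j\le mN$, the functions $z^{-j}\phi_u(z)$ and $z^j\psi_u(z)$ are holomorphic near $\Omega$. On $\Omega$ they are bounded by $2u^{-j}$ and $2u^j$, respectively.*
2. *For $z\in[0,1]$, we have $\phi_u(z)\ge1/2$ if $z\ge ue^\lambda$, and $\psi_u(z)\ge1/2$ if $z\le ue^{-\lambda}$.*

*Proof.* If $z\in\Omega$ and $|z|\ge u/2$, then $\operatorname{Re}z>0$ and $|\operatorname{Im}z|/|z|\le1/(2m)$. Hence $|\arg\omega|\le\pi/4$, and $|1+\omega|\ge\max(1,|\omega|)$. If $|z|<u/2$, then $|\omega|\le2^{-m}\le1/(2N)$. In both cases

$$
|1+\omega|^N\ge\tfrac12\max(1,|\omega|)^N.
$$

It follows that $|\phi_u|\le2\min(1,|z/u|)^{mN}$ and $|\psi_u|\le2\min(1,|u/z|)^{mN}$, which proves (1). The two conditions in (2) give $\omega\ge2N$ and $\omega\le1/(2N)$, respectively. Bernoulli's inequality completes the proof. ∎

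**Proposition 1.** *There are constants $D\ge1$ and $N_0$ with the following property. Let $P$ satisfy Assumptions 1–3 with $c_P=\rho a$. Let $Q$ satisfy Assumptions 1–2 with $c_Q=\rho a'$, for the same $\rho$. Suppose that*

$$
N\ge N_0,\qquad4\log(2N)\le m\le\sqrt N,\qquad\kappa\le m^{-D}, \tag{A.6}
$$

*and that, in the operator norm on $\mathcal B$,*

$$
\max_{0\le k\le N+1}\|(P_\Delta-Q_\Delta)Q_{kh}P_h\|\le128^{-N}. \tag{A.7}
$$

*Then, with $\lambda=\log(2N)/m$, for all $x$ and $\xi$,*

$$
|\xi^\top(a'(x)-a(x))\xi|\le6\lambda\,\xi^\top a(x)\xi.
$$

*Proof.* Put $A=P_h$, $B=Q_h$ and $T=A^N=P_\Delta$. These are contractions, and $B^N=Q_\Delta$. Let

$$
p(x,\xi)=e^{-\xi^\top a(x)\xi/2},\qquad p'(x,\xi)=e^{-\xi^\top a'(x)\xi/2}.
$$

By Lemma 1 and (A.1), $A$ and $BA$ are tame with symbols $p$ and $pp'$. Both symbols satisfy (A.4).

*Step 1: a tame substitute for $B$.* Lemma 2 does not apply to $B$ itself, since $a'$ may vanish. Put

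$$
\psi=\psi_{1/128},\qquad\chi(z)=\frac{1-\psi(z)}z,\qquad\Psi=\psi(A),\qquad R=B(I-\Psi)=BA\,\chi(A).
$$

Since $\psi(0)=1$, the function $\chi$ is holomorphic near $\Omega$. The maximum principle gives $|\chi|\le3/\eta$ on $\Omega$. By Cauchy's estimates, its derivatives up to order $d+2$ on $[0,1]$ are $\lesssim1$. Hence $R$ is tame with symbol

$$
q=pp'\chi(p)=p'\big(1-\psi(p)\big)\in[0,1],
$$

and $q$ satisfies (A.4). Lemmas 2 and 3 now give

$$
\|R^j\|\lesssim2^N\quad(0\le j\le N),\qquad\|T\Psi\|=\|\Psi T\|\lesssim128^{-N}. \tag{A.8}
$$

*Step 2: $R^N$ can replace $T$.* We claim that

$$
\|(R^N-T)TA\|\lesssim32^{-N},\qquad\|T(R^N-T)R\|\lesssim32^{-N}. \tag{A.9}
$$

Because $B^N$ commutes with $B^k$,

$$
TB^k-B^kT=(T-B^N)B^k-B^k(T-B^N).
$$

Thus (A.7) implies

$$
\|(TB^k-B^kT)B^jA\|\le2\cdot128^{-N}\qquad(0\le k\le N,\ j=0,1). \tag{A.10}
$$

Since $B-R=B\Psi$, we have two telescoping identities:

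$$
B^N-R^N=\sum_{k=0}^{N-1}R^{N-1-k}B\Psi B^k=\sum_{k=1}^NB^k\Psi R^{N-k}. \tag{A.11}
$$

By (A.10) and (A.8),

$$
\|\Psi B^kTA\|\le\|\Psi TB^kA\|+2\cdot128^{-N}\|\Psi\|\lesssim128^{-N}.
$$

The first identity in (A.11) then gives

$$
\|(B^N-R^N)TA\|\lesssim N2^N128^{-N}\le32^{-N}.
$$

Also $\|(B^N-T)TA\|=\|(B^N-T)AT\|\le128^{-N}$. This proves the first bound in (A.9).

For the second bound, note that $\Psi R=BA\chi(A)-A\chi(A)R$. Both terms begin with $B^jA$ for some $j\in\{0,1\}$, so (A.10) gives

$$
\|TB^k\Psi R\|\lesssim\|B^kT\Psi R\|+128^{-N}\lesssim128^{-N}.
$$

The second identity in (A.11) yields $\|T(B^N-R^N)R\|\lesssim32^{-N}$. Finally, $\|T(B^N-T)R\|\lesssim128^{-N}$ by (A.7) with $k=1$. This proves (A.9).

*Step 3: comparison of the symbols.* Fix $(x,\xi)$ with $p(x,\xi)=1/2$. We show that, at this point,

$$
\tfrac12e^{-3\lambda}<q<\tfrac12e^{3\lambda}. \tag{A.12}
$$

Suppose first that $q\le e^{-3\lambda}/2$. Take $u=e^{-\lambda}/2$, $v=e^{-2\lambda}/2$ and

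$$
S=\psi_v(R)\,\phi_u(A).
$$

By Lemmas 2 and 3, $S$ is tame, and its symbol at $(x,\xi)$ is at least $1/4$. The same lemmas give $\|\psi_v(R)R^N\|\lesssim v^N$ and a factorization $\phi_u(A)=T^2AM$ with $\|M\|\lesssim u^{-2N-1}$. Write

$$
S=\psi_v(R)R^N\,(TAM)+\psi_v(R)\,(T-R^N)TA\,M.
$$

Here $TAM=(z^{-N}\phi_u)(A)$ has norm $\lesssim u^{-N}$. Since $u\ge1/4$, (A.9) gives

$$
\|S\|\lesssim(v/u)^N+32^{-N}u^{-2N-1}\lesssim e^{-\lambda N}+2^{-N}. \tag{A.13}
$$

Suppose next that $q\ge e^{3\lambda}/2$. Take $u=e^{2\lambda}/2$, $v=e^\lambda/2$ and

$$
S=\psi_v(A)\,\phi_{1/4}(A)\,\phi_u(R).
$$

This operator is tame, and its symbol at $(x,\xi)$ is at least $1/8$. Factor $\phi_{1/4}(A)=M_1T$ and $\phi_u(R)=R^{N+1}M_2$, where $\|M_1\|\lesssim4^N$ and $\|M_2\|\lesssim u^{-N-1}$. Then

$$
S=\psi_v(A)T\,\phi_{1/4}(A)RM_2+\psi_v(A)M_1\,T(R^N-T)R\,M_2.
$$

The two terms have norms $\lesssim(v/u)^N$ and $\lesssim4^N32^{-N}2^N$. So the final bound in (A.13) holds again.

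In either case, $\lambda N\ge N/m\ge m$ and $N\ge m$. Lemma 2(2) therefore gives

$$
1/8\le m^C(2^{-m}+\kappa).
$$

Choose $D\ge C+1$ and then $N_0$ large. Since $m\ge4\log(2N)$, this inequality is impossible. Thus (A.12) holds.

At the chosen point, $\psi(p)\le64^{-mN}$, so $|\log(q/p')|\le\lambda$. It follows that $|\log(p'/p)|\le4\lambda$, or

$$
|\xi^\top(a'(x)-a(x))\xi|\le8\lambda.
$$

Since $\xi^\top a(x)\xi=2\log2$ and $8/(2\log2)<6$, the conclusion holds for this $\xi$. It holds for every $\xi$ by homogeneity. ∎

### A.2. Proofs of Theorem 2 and Corollary 2

We first show that a small Brownian part is enough to make the process visit every cube and to separate its kernel from $\mathcal J$.

**Lemma 4.** *Let $P$ satisfy Assumptions 1–3. Let $N$ be large, put $m=\lceil7\log(2N)\rceil$, and suppose that $\kappa\le m^{-D}$.*

1. *If $\|f\|\le1$, then $|P_hf(x)-P_hf(y)|\le CN|x-y|^\theta$.*
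2. *Under Assumption 4, $P_\Delta(x,\cdot)$ gives mass at least $e^{-CN}\delta^C$ to every open ball of radius $\delta\le1/2$ on the torus.*
3. *Under Assumption 4, $w(P_\Delta,Q_\Delta)\ge e^{-CN}$ for every $Q\in\mathcal J$.*

*Proof.* We use

$$
s^{-1}\le s^{-r}\le\kappa N/\Delta,\qquad\kappa_t\le(t/h)^\theta\kappa\quad(t\le h). \tag{A.14}
$$

(1) It suffices to consider $0<|x-y|\le1$. Take $t=h|x-y|$ and write $P_hf=P_t(P_{h-t}f)$. By Lemma 1 and (A.1), the difference is at most

$$
C\big(\kappa_t+|x-y|/s_t+|x-y|^\alpha\big).
$$

Now apply (A.14) and $\theta\le1/2$.

(2) For large $N$, $\kappa$ is small. Lemma 1 then provides a constant $p_0>0$ such that

$$
P_t\big(x,\{z:|z-y|<s_t/2\}\big)\ge p_0\qquad\text{if }t\le h\text{ and }|x-y|\le2s_t.
$$

Choose a representative $y$ of the center of the ball with $|x-y|\le\sqrt d$. Follow the segment from $x$ to $y$ in $j_1=\lceil\sqrt d/s\rceil$ steps of duration $h$, ending within $s/2$ of $y$. Then take $j_2=\lceil\log_2(1/\delta)\rceil$ steps, of durations $h/4,h/4^2,\dots$, each of which halves this radius.

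Every step succeeds with conditional probability at least $p_0$. By (A.14), $j_1+1\le N$, so the total duration $t_*$ is at most $\Delta$. It does not depend on $x$. The identity $P_\Delta=P_{\Delta-t_*}P_{t_*}$ gives the lower bound $p_0^{N+j_2}$, as required.

(3) Let $f$ be periodic with $\|f\|\le1$, Hölder exponent $\vartheta\le1$ and Hölder constant $H\ge1$. Suppose that two probability measures differ by at most $\epsilon$ on $\mathcal L$. Then their integrals of $f$ differ by at most

$$
CH\epsilon^{\vartheta/2}. \tag{A.15}
$$

This follows by mollifying $f$ at scale $\sqrt\epsilon$ when $\epsilon\le1$, and is trivial otherwise.

Now let $f$ be any periodic Borel function with $\|f\|\le1$. By (1), Assumption 5 and (A.15), the functions $Q_{kh}P_hf$, $k\le N+1$, have Hölder exponent $\alpha\theta/2$ and constant $CN$. A second use of (A.15) bounds the left side of (A.7), on periodic functions, by

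$$
CN\,w(P_\Delta,Q_\Delta)^{\alpha\theta/4}.
$$

If this were at most $128^{-N}$, Proposition 1 with $a'=0$ would give $1\le6\lambda\le6/7$. Hence it exceeds $128^{-N}$, and (3) follows. ∎

**Lemma 5.** *Let a model satisfy Assumption 4. Suppose that $|P_\Delta f(x)-P_\Delta f(y)|\le H|x-y|^\theta$ for all $f\in\mathcal L$, where $H\ge1$. Outside an event of probability at most $2n\ell_n^{2d}\exp(-2n^{1/4})$, either some $U_n(\Gamma)<\sqrt n$, or*

$$
w(\widehat P_n,P_\Delta)\le C\big(\ell_n^dn^{-1/8}+H\ell_n^{-\theta}\big).
$$

*Proof.* Fix $\Gamma,\Gamma'$. Let $\tau_1,\tau_2,\dots$ be the successive indices $i$ with $Y_{i\Delta}\in\Gamma$. The variables

$$
1\{Y_{(\tau_j+1)\Delta}\in\Gamma'\}-P_\Delta(Y_{\tau_j\Delta},\Gamma'),
$$

set to zero when $\tau_j=\infty$, are martingale differences with conditional range of length at most one. By the Azuma–Hoeffding inequality, the average of the first $k$ exceeds $n^{-1/8}$ in modulus with probability at most $2\exp(-2kn^{-1/4})$.

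Take a union over $\sqrt n\le k\le n$ and all pairs of cubes. On the complement, suppose that $x\in\Gamma$, $U_n(\Gamma)\ge\sqrt n$ and $f\in\mathcal L$. Then $\widehat P_nf(x)$ is within $\ell_n^dn^{-1/8}+\sqrt d/\ell_n$ of the average of $P_\Delta f$ over the visits to $\Gamma$. That average is within $CH\ell_n^{-\theta}$ of $P_\Delta f(x)$. ∎

*Proof of Theorem 2.* Let $C_1$ be a constant valid in Lemma 4(2)–(3). Choose $\varpi\le1/(16d)$ so small that $(2\ell_n)^{-C_1}\ge n^{-1/8}$ for large $n$. Set

$$
\gamma=\frac{\theta\varpi}2,\qquad N=\Big\lfloor\frac{\gamma\log n}{2C_1}\Big\rfloor,\qquad D_1=2D+2.
$$

For $\rho\ge\rho_n$ and large $n$,

$$
\kappa=h^{1-r/2}\rho^{-r/2}+h^{\alpha/2}\le C(\log\log n)^{-D-1}.
$$

Since $\lceil7\log(2N)\rceil\le C\log\log n$, Lemma 4 applies to every $P\in\mathcal D(\rho_n)$ when $n$ is large. In particular,

$$
w(P_\Delta,Q_\Delta)\ge n^{-\gamma/2}\qquad(P\in\mathcal D(\rho_n),\ Q\in\mathcal J). \tag{A.16}
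$$

By Lemma 4(1) and Assumption 5, Lemma 5 applies to both classes with $H\le C\log n$. Its error bound is at most $n^{-\gamma}$ for large $n$.

Under $P\in\mathcal D(\rho_n)$, Lemma 4(2) shows that each observation after the first falls in a given cube with conditional probability at least $n^{-1/4}$. By the Azuma–Hoeffding inequality, all counts $U_n(\Gamma)$ are at least $\sqrt n$, except with probability at most $\ell_n^d\exp(-\sqrt n/2)$. Outside the exceptional events,

$$
V_n\le w(\widehat P_n,P_\Delta)\le n^{-\gamma}.
$$

Under $Q\in\mathcal J$, and outside the event in Lemma 5, either $V_n=\infty$ or (A.16) gives

$$
V_n\ge n^{-\gamma/2}-n^{-\gamma}>n^{-\gamma}.
$$

The exceptional probabilities sum to at most $\exp(-n^{1/5})$ for large $n$. ∎

*Proof of Corollary 2.* (1) Apply Theorem 2 with $(r,\alpha,K)=(2-1/j,\,1/j,\,j+1)$, for $j\ge1$. Choose strictly increasing integers $n_j$ from which its bound is valid. Use the $j$th test when $n_j\le n<n_{j+1}$. Every model in the statement belongs to the corresponding $j$th class for all large $j$. Its error probabilities are therefore summable, and the Borel–Cantelli lemma applies.

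(2) When $\widehat P_n$ is defined, choose $Q\in\mathcal D(1)$ that minimizes $w(\widehat P_n,Q_\Delta)$ to within $n^{-\gamma}$, and set $\widehat c_n=c_Q$. Otherwise set $\widehat c_n=I$. This is measurable because the counts take finitely many values.

By the preceding proof, $w(P_\Delta,Q_\Delta)\le3n^{-\gamma}$ with the required probability. Lemma 4(1) applies to both $P$ and $Q$. By (A.15), the left side of (A.7) is then at most $CNn^{-\gamma\theta/2}$.

Thus (A.7) holds for $N=\lfloor\gamma'\log n\rfloor$, with a sufficiently small constant $\gamma'>0$. Apply Proposition 1 with $m=\lfloor N^{\theta/(2D)}\rfloor$, as in the proof of Theorem 1. ∎

### A.3. Proof of Theorem 3

We begin in dimension one. Let $\chi_0$ be real, smooth, even, compactly supported and equal to one on $[-1,1]$. Let $k$ be the real even Schwartz function with Fourier transform $-u^2\chi_0(u)/2$. Then

$$
\int(1-\cos uz)\,k(z)\,dz=u^2\chi_0(u)/2.
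$$

Put $\nu(dz)=(|k(z)|+|z|^{-3/2}1_{\{|z|\le1\}})\,dz$ and $\Lambda_n=M\log n$. Consider the symmetric Lévy processes with triplets

$$
(0,\ \Lambda_n,\ \Lambda_n\nu)\qquad\text{and}\qquad\big(0,\ 0,\ \Lambda_n(\nu+k\,dz)\big).
$$

Their characteristic functions at time $\Delta$ agree on $[-1,1]$. Both Lévy measures dominate $\Lambda_n|z|^{-3/2}1_{\{|z|\le1\}}\,dz$. Hence both characteristic functions are bounded by $\exp(-\Lambda_n|u|^{1/2}/C)$ for $|u|\ge1$.

For a sufficiently large constant $M$, Fourier inversion shows that the two densities differ by at most $Cn^{-3}$. Both laws have mean zero and variance at most $C\log n$. Splitting the integral at $|x|=n$ bounds their total variation distance by $Cn^{-2}\log n$.

Now take $d$ independent copies of each process, and multiply them by $\delta_n=(M'\Lambda_n)^{-1/r}$. The resulting Lévy measures satisfy

$$
\int|z|^rF(dz)\le C\Lambda_n\delta_n^r\le K
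$$

if the constant $M'$ is large. The first process has Brownian covariance

$$
\Lambda_n\delta_n^2I=c_0(\log n)^{1-2/r}I
$$

for some $c_0>0$. It therefore lies in $\mathcal D(\rho_n')$ for large $n$. The second process lies in $\mathcal J$.

The increments are independent, so the total variation distance between the two samples is at most $Cn^{-1}\log n$. This tends to zero, which proves the theorem. ∎
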